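\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\textnormal{id}}
\DeclareMathOperator{\Turn}{Turn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmR}{Theorem \ref{th:rigid}}
\newtheorem*{thmM}{Theorem \ref{th:main}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Constant Slope Models and a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Lebesgue measure for a transitive interval map of constant slope by two inequalities which survive weak limits. This yields a short, elementary proof of the theorem of M\'alek and Roth on the convergence of constant slope models.
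\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}\strut\\
By a theorem of W.~Parry \cite{P}, a transitive piecewise monotone interval map acquires constant slope after a suitable change of coordinate. Ll.~Alsed\`a and M.~Misiurewicz \cite{AM} conjectured that, for fixed modality, the resulting model depends continuously on the map wherever the entropy does. M.~M\'alek and S.~Roth \cite{MR} proved the conjecture. Their proof, the only one we know of, has two substantial ingredients. One is a count of preimages, drawn from Buzzi's positive recurrence theorem for Markov diagrams. The other is an equicontinuity theorem for the conjugacies, in which mixing and non-mixing maps are treated separately. Here we give a proof which needs neither.

\subsection*{Definitions}\strut\\
Let $\T$ be the set of continuous, topologically transitive maps $f:[0,1]\to[0,1]$ with finitely many pieces of monotonicity. Such a map is onto and is constant on no interval. We use the following terms for these maps and their iterates.
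\begin{itemize}
\item $\Turn(f)$ is the finite set of \emph{turning points}, that is, of local extrema in $(0,1)$. The endpoints $0,1$ are \emph{not} turning points.
\item A \emph{lap} of $f$ is a component of $(0,1)\setminus\Turn(f)$. Thus laps are open.
\item $\T_m$ consists of the maps in $\T$ of \emph{modality} $m$, meaning $\#\Turn(f)=m$.
\item $f$ has \emph{constant slope} $\lambda$ if it is affine with slope $\pm\lambda$ on each lap.
\end{itemize}
We write $d$ for the uniform distance, $\rightrightarrows$ for uniform convergence, and $|A|=\Leb(A)$ for Lebesgue measure. An \emph{open interval} is a set $(x,y)\subseteq(0,1)$, and interiors are taken in $\mathbb{R}$.

Parry's theorem says that for each $f\in\T$ there is an increasing homeomorphism $\Psi(f)$ of $[0,1]$ such that the \emph{constant slope model}
\begin{equation*}
\Phi(f)=\Psi(f)^{-1}\circ f\circ\Psi(f)
\end{equation*}
has constant slope $e^{h(f)}>1$, where $h$ is topological entropy. Both $\Phi(f)$ and $\Psi(f)$ are unique; see \cite[Corollary B and Section 8]{AM} for all of this. These facts, which are needed to state the main theorem, are the only results from dynamics that we quote.

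From measure theory we use the weak sequential compactness of the Borel probability measures on $[0,1]$, and the portmanteau theorem: if $\mu_n\to\mu$ weakly, then
\begin{equation}\label{eq:port}
\mu(U)\leq\liminf_{n\to\infty}\mu_n(U)
\qquad\text{and}\qquad
\limsup_{n\to\infty}\mu_n(K)\leq\mu(K)
\end{equation}
for $U$ relatively open in $[0,1]$ and $K$ closed.

\subsection*{Results}\strut\\
Our first theorem concerns a single map.

\begin{theorem}\label{th:rigid}
Let $f\in\T$ have constant slope $\lambda>1$. Suppose that a Borel probability measure $\mu$ on $[0,1]$ satisfies
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it:a} $\mu(f(J))\leq\lambda\,\mu(J)$ for each open interval $J$ contained in a lap of $f$, and
\item\label{it:b} $\mu(\{f(p)\})\geq\lambda\,\mu(\{p\})$ for each $p\in[0,1]\setminus\Turn(f)$.
\end{enumerate}
Then $\mu=\Leb$.
\end{theorem}

The hypotheses are weak enough to be checked for a limit measure about which we know nothing in advance, neither that it has full support nor that it is free of atoms. This gives the main theorem of M\'alek and Roth \cite[Theorem 3]{MR}.

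\begin{theorem}\label{th:main}
Let $f,g_1,g_2,\ldots\in\T_m$, with $g_n\rightrightarrows f$ and $h(g_n)\to h(f)$. Then $\Phi(g_n)\rightrightarrows\Phi(f)$, and also $\Psi(g_n)\rightrightarrows\Psi(f)$.
\end{theorem}

\subsection*{Relation to Earlier Work}\strut\\
The plan of identifying every subsequential limit of the conjugacies comes from \cite{MR}. Conditions \ref{it:a} and \ref{it:b} are versions for measures of the growth of rectangles and of flat spots in \cite[Propositions 16 and 17]{MR}, and the count of turning points in our Lemma~\ref{lem:limit} is that of \cite[Lemma 9]{MR}. Encoding a conjugacy by a measure goes back to \cite{P}. For measures which $f$ scales \emph{exactly}, uniqueness was proved by F.~Shultz \cite[Corollary 4.6]{Sh} using the transfer operator. The uniqueness proof in \cite{AM} uses the measure of maximal entropy.

What we add is Theorem~\ref{th:rigid} and its direct proof, which combines two classical devices. The first is to subtract from a subinvariant vector the largest possible multiple of a positive eigenvector, as in Perron--Frobenius theory (see \cite{Se}). The second is to pass to an iterate of slope greater than $2$, so that expansion outweighs cutting an interval in two. It is familiar from \cite{LY}, and a similar estimate occurs in the proof of \cite[Theorem A]{AM}.

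\subsection*{Sharpness of the Results}\strut\\
Neither condition in Theorem~\ref{th:rigid} can be dropped. Every nonatomic measure satisfies \ref{it:b}, and for the full tent map the point mass at $0$ satisfies \ref{it:a}. Theorem~\ref{th:main} fails if the modality or the entropy is allowed to jump \cite[Examples 5 and 6]{MR}, although Remark~\ref{rem:modality} below relaxes the first restriction.

\subsection*{Outline of the Paper}\strut\\
Section~\ref{sec:rigid} proves Theorem~\ref{th:rigid}. Section~\ref{sec:limits} verifies its hypotheses for limit measures. Section~\ref{sec:end} deduces Theorem~\ref{th:main}, and Section~\ref{sec:open} poses a question.

\section{Recognizing Lebesgue Measure}\label{sec:rigid}

Transitivity enters through one topological lemma, a variant of the familiar fact that the orbit of an interval omits only finitely many points.

\begin{lemma}\label{lem:cover}
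\emph{``Few points are missed''}\\
Let $f\in\T$ and $T=\Turn(f)$. If $W\subseteq(0,1)$ is open and nonempty and $f(W\setminus T)\subseteq W$, then $[0,1]\setminus W$ is finite and disjoint from $T$.
\end{lemma}

\begin{proof}
Every open interval $J$ satisfies
\begin{equation}\label{eq:cross}
f(J\setminus T)=\Int f(J).
\end{equation}
Indeed, $f$ is an open map on each lap. Conversely, if $y\in\Int f(J)$, then $f-y$ takes both signs on $J$ and has finitely many zeros. So it changes sign at some zero in $J$, and that zero is not a turning point.

Take a nonempty open interval $J_0\subseteq W$ and put $J_{k+1}=f(J_k\setminus T)\subseteq W$. By \eqref{eq:cross}, $J_k$ is an open interval with the same closure as $f^k(J_0)$. By transitivity, $\bigcup_k J_k$ is dense and $J_q$ meets $J_0$ for some $q\geq1$. If $J_{k+q}$ meets $J_k$, then they share a point outside $T$, so $J_{k+q+1}$ meets $J_{k+1}$. Hence each of the sets $J_r\cup J_{r+q}\cup J_{r+2q}\cup\cdots$, $0\leq r<q$, is an interval. A dense union of finitely many intervals has finite complement, so $E=(0,1)\setminus W$ is finite.

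Since $f$ is onto, \eqref{eq:cross} gives $f((0,1)\setminus T)=(0,1)$. No point of $W\setminus T$ maps into $E$, so $E\subseteq f(E\setminus T)$. Thus $\#E\leq\#(E\setminus T)$, which means that $E\cap T=\emptyset$.
\end{proof}

We will subtract from $\mu$ as much Lebesgue measure as the laps of one iterate allow. A minimum principle shows that the remainder is still a nonnegative measure. It vanishes on a lap, and so it will have to vanish everywhere.

\begin{thmR}
Let $f\in\T$ have constant slope $\lambda>1$. A Borel probability measure $\mu$ satisfying \ref{it:a} and \ref{it:b} is equal to $\Leb$.
\end{thmR}

\begin{proof}
Fix $N$ with $\lambda^N>2$, and put
\begin{equation*}
c=\min\left\{\frac{\mu(I)}{|I|} : I\text{ is a lap of }f^N\right\},
\qquad
\nu=\mu-c\Leb.
\end{equation*}
The signed measure $\nu$ is nonnegative on single points and on laps of $f^N$, and $\nu(I)=0$ for at least one such lap $I$. Since $\Leb$ satisfies \ref{it:a} with equality, $\nu$ satisfies \ref{it:a}.

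\smallskip\noindent
\emph{Step 1: $\nu\geq0$.} Let $\delta$ be the infimum of $\nu(J)$ over all open intervals $J$, including the empty one, so that $-c\leq\delta\leq0$. If an open interval $J$ lies in a lap of $f^N$, then each of $J,f(J),\ldots,f^{N-1}(J)$ is an open interval in a lap of $f$. Applying \ref{it:a} $N$ times gives
\begin{equation}\label{eq:piece}
\nu(J)\geq\lambda^{-N}\nu(f^N(J))\geq\lambda^{-N}\delta.
\end{equation}
An arbitrary open interval, cut at the turning points of $f^N$, falls into finitely many points, whole laps of $f^N$, and at most two end pieces to which \eqref{eq:piece} applies. Therefore
\begin{equation*}
\delta\geq2\lambda^{-N}\delta.
\end{equation*}
As $2\lambda^{-N}<1$, this forces $\delta=0$. So $\mu(A)\geq c|A|$ holds for all open intervals $A$, hence for all relatively open subsets of $[0,1]$, and by outer regularity for all Borel sets.

\smallskip\noindent
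\emph{Step 2: $\nu=0$.} Let $W$ be the union of all $\nu$-null open intervals. Then $\nu(W)=0$, and $W$ contains $I$. Each $x\in W\setminus\Turn(f)$ lies in a null open interval within a lap of $f$. The image of that interval is an open interval, null by \ref{it:a}, so $f(x)\in W$. By Lemma~\ref{lem:cover}, $\nu$ is carried by a finite set containing no turning point.

If $\nu\neq0$, let $p$ be an atom of $\nu$ of greatest mass. Since $\mu$ and $\nu$ agree on points, \ref{it:b} says that $f(p)$ is a heavier atom, which is absurd. Thus $\mu=c\Leb$, and comparing total masses gives $c=1$.
\end{proof}

\section{Weak Limits}\label{sec:limits}

To $g\in\T$ we attach the probability measure $\mu_g(A)=|\Psi(g)^{-1}(A)|$, which measures length in the coordinate of the model. Since $\Phi(g)$ has constant slope $e^{h(g)}$, every interval $A\subseteq[0,1]$ satisfies
\begin{equation}\label{eq:scale}
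\mu_g(g(A))\leq e^{h(g)}\mu_g(A),\quad\text{with equality if $g$ is monotone on $A$.}
\end{equation}

\begin{lemma}\label{lem:limit}
\emph{``What survives in the limit''}\\
Suppose that $g_n\rightrightarrows f$ in $\T_m$, that $\lambda_n=e^{h(g_n)}\to\lambda$, and that $\mu_n=\mu_{g_n}\to\mu$ weakly. Then $f$, $\lambda$, $\mu$ satisfy \ref{it:a} and \ref{it:b}.
\end{lemma}

\begin{proof}
\ref{it:a} Let $U$ be an open interval with $\overline{U}\subset f(J)$, and choose a compact interval $K\subset J$ with $\overline{U}\subset\Int f(K)$. For large $n$ the intermediate value theorem gives $U\subseteq g_n(K)$, so $\mu_n(U)\leq\lambda_n\mu_n(K)$ by \eqref{eq:scale}. By \eqref{eq:port},
\begin{equation*}
\mu(U)\leq\lambda\mu(K)\leq\lambda\mu(J).
\end{equation*}
Now let $U$ increase to the open interval $f(J)$.

\ref{it:b} Fix $\epsilon>0$ and let $K=\{y\in[0,1]:|y-f(p)|\leq2\epsilon\}$. Choose an interval $U\ni p$, relatively open in $[0,1]$, such that $|f-f(p)|<\epsilon$ on $U$ and $\overline{U}\cap\Turn(f)=\emptyset$. Then $g_n(U)\subseteq K$ for large $n$.

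Surround the $m$ turning points of $f$ by pairwise disjoint open intervals which miss $U$. The map $f$ is monotone on none of them, so for large $n$ the same is true of $g_n$. This accounts for all $m$ turning points of $g_n$, and so $g_n$ is monotone on $U$. Now \eqref{eq:scale} gives $\lambda_n\mu_n(U)\leq\mu_n(K)$, and by \eqref{eq:port},
\begin{equation*}
\lambda\mu(\{p\})\leq\lambda\mu(U)\leq\mu(K).
\end{equation*}
Finally let $\epsilon\to0$.
\end{proof}

\section{Concluding Arguments}\label{sec:end}

\begin{thmM}
Let $f,g_1,g_2,\ldots\in\T_m$, with $g_n\rightrightarrows f$ and $h(g_n)\to h(f)$. Then $\Phi(g_n)\rightrightarrows\Phi(f)$, and also $\Psi(g_n)\rightrightarrows\Psi(f)$.
\end{thmM}

\begin{proof}
Let $\phi=\Psi(f)$, and replace each of our maps $g$ by $\phi^{-1}\circ g\circ\phi$. This does not change modalities, entropies or models, and it replaces $\Psi(g)$ by $\phi^{-1}\circ\Psi(g)$. Since $\phi$ and $\phi^{-1}$ are uniformly continuous, neither the hypotheses nor the conclusions are affected. So we may assume that $f=\Phi(f)$ has constant slope $\lambda=e^{h(f)}$ and that $\Psi(f)=\id$.

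By Lemma~\ref{lem:limit} and Theorem~\ref{th:rigid}, every weakly convergent subsequence of $(\mu_{g_n})$ has limit $\Leb$. By compactness, $\mu_{g_n}\to\Leb$. Writing $\psi_n=\Psi(g_n)$, we get
\begin{equation*}
\psi_n^{-1}(x)=\mu_{g_n}([0,x])\to x\qquad\text{for every }x\in[0,1].
\end{equation*}
These functions are increasing and their limit is continuous, so the convergence is uniform. Thus $\epsilon_n:=d(\psi_n^{-1},\id)=d(\psi_n,\id)\to0$. Finally, $f$ is $\lambda$-Lipschitz, so
\begin{equation*}
d(\Phi(g_n),f)=d(\psi_n^{-1}\circ g_n\circ\psi_n,\,f)\leq\epsilon_n+d(g_n,f)+\lambda\epsilon_n\to0.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:modality}
If $f$ is topologically mixing, then Theorem~\ref{th:main} holds for maps $g_n\in\T$ of arbitrary, even unbounded, modalities, provided that they are all monotone on $[0,\rho]$ and on $[1-\rho,1]$ for some fixed $\rho>0$. Indeed, mixing makes the endpoints of the intervals $J_k$ in Lemma~\ref{lem:cover} tend to $0$ and $1$, so that $W=(0,1)$. Step 2 then needs \ref{it:b} only at $p=0,1$. The modality was used only to make $g_n$ monotone on a fixed neighborhood of $p$, and at these two points this is now assumed.
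\end{remark}

\section{An Open Question}\label{sec:open}

Lemma~\ref{lem:limit} does not require $\lambda=e^{h(f)}$. When the entropy jumps, what breaks down is the subtraction of Lebesgue measure, which is then scaled by the wrong factor. The first question in \cite[Section 7]{MR} therefore has a counterpart for measures.

\begin{question}
Let $f\in\T_m$ and $\lambda>e^{h(f)}$. Which probability measures satisfying \ref{it:a} and \ref{it:b} are weak limits of $\mu_{g_n}$ for some sequence $g_n\rightrightarrows f$ in $\T_m$ with $h(g_n)\to\log\lambda$?
\end{question}

\end{document}
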